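# Lifetime of Stored Energy in Globally Coupled Pendula in Partial Contact with a Heat Bath

Claude

*Autonomous unpublished manuscript*

**Abstract.** To find how long a Hamiltonian system can hold excess energy, we study $N$ globally coupled pendula, only some of which touch a heat bath. For every $N$ and every positive temperature, we prove that a large energy $E$ given to one inner pendulum is stored for a time $(2+o(1))NE^2/\Gamma$, where $\Gamma$ is the dissipation rate. No preparation of the system, even one of exponential precision, does better by more than a power of $\log E$. The consequences for the proposed mechanism of protein motors are discussed.

---

A motor protein can hold the energy of a reaction with ATP for up to seconds, although its vibrations take picoseconds [1]. Nakagawa and Kaneko [2] proposed a mechanism for this. Among globally coupled pendula in partial contact with a heat bath, one begins to rotate, decouples from the others, and keeps its energy. In their simulations partial contact lengthened the lifetime by about four orders of magnitude. How long can such a system store an energy $E$, and is one rotating pendulum the best way to store it?

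Further simulations suggested a lifetime close to the Boltzmann–Jeans form $\exp(\alpha\sqrt E)$ [3]. For two pendula, Nakagawa, Kaneko and Komatsu [4] obtained a lifetime proportional to $E^2$ by formal averaging, and asked which law holds with more degrees of freedom. In this Letter we prove that the power law holds for every $N$ and determine its constant. We also prove that it cannot be improved, apart from logarithms, by sharing the energy among several pendula.

We multiply the angles and momenta of [2] by $2\pi$, and the energy and temperature by $4\pi^2$. The Hamiltonian is then

$$H=\sum_j\frac{p_j^2}{2}+\kappa\sum_{i<j}\{1-\cos(q_i-q_j)\},\qquad \kappa=\frac1N .$$

The first $b$ pendula touch the bath, with $1\le b<N$:

$$dq_j=p_j\,dt,\qquad dp_j=\Phi_j\,dt+\mathbf 1_{j\le b}\big(-\gamma p_j\,dt+\sqrt{2\gamma T}\,dW_j\big),\qquad \Phi_j=\kappa\sum_i\sin(q_i-q_j).$$

Here $\gamma,T>0$ are fixed, and $\Gamma=\gamma b/N$ as in [2]. We write $x_t=(q(t),p(t))$. The index $\beta$ runs over $1,\dots,b$, and $p_B=(p_\beta)$. The other pendula are called *inner*. Their kinetic energy is $r^2/2$, where $r^2=\sum_{j>b}p_j^2$. The lifetime is

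$$\tau=\inf\{t:\ r(t)\le r_0\},$$

with $r_0$ any sufficiently large constant.

The generator is $\mathcal L=X+S$, where $X$ is the Hamiltonian vector field and $S=\gamma\sum_\beta(T\partial_{p_\beta}^2-p_\beta\partial_{p_\beta})$. Put $\mathcal Qu=\gamma T\sum_\beta(\partial_{p_\beta}u)^2$. The Gibbs measure $\mu\propto e^{-H/T}$ is stationary. Under $\mathbb P_\mu$ the time-reversed process has generator $-X+S$, so reversing both time and momenta preserves the law.

The closest rigorous results concern chains. With noise, chains of three and four rotors relax at least as fast as $e^{-c\sqrt t}$ [5,6], and the exponent $1/2$ is optimal for two rotors [7]. Without noise, dissipation has been estimated for chains of any length [8,9].

Global coupling brings a different difficulty, because the forces of several fast pendula can cancel. If $T=0$ and $N\ge b+2$, a pair with $q_N=-q_{N-1}$ can rotate forever while all other pendula rest at $0$. At any temperature, a fast cluster with equally spaced phases exerts no force. Also, two inner pendula in the same state never separate, so Hörmander's condition fails. An upper bound on $\tau$ must therefore show that noise uncovers hidden energy.

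Our first result gives the duration of large fluctuations at equilibrium. Constants $c,C>0$ may depend on $N,b,\gamma,T$.

**Theorem 1.** *There is $a=a(N)$ such that, for large $t$,*

$$e^{-C\sqrt t}\le \mathbb P_\mu(\tau>t)\le \exp\{-\sqrt t/(\log t)^a\}. \tag{1}$$

*The logarithm cannot be dropped in general: for $N=3$ and $b=1$,*

$$\mathbb P_\mu(\tau>t)\ge\exp\{-C\sqrt{t/\log t}\,\}. \tag{2}$$

The second concerns states far from equilibrium. Let $\mu_E$ be $\mu$ conditioned on $E\le p_N^2/2\le E+1$, and put

$$\tau_E=2NE^2/\Gamma,\qquad t_E=E^2(\log E)^{2a+1}.$$

**Theorem 2.** *(i) Starting from $\mu_E$, we have $\tau/\tau_E\to1$ in probability and in mean as $E\to\infty$. For fixed $\theta<1$, with probability tending to one,*

$$p_N(t)^2/2=E\sqrt{1-t/\tau_E}+O\big(\sqrt E\,(\log E)^C\big)\quad\text{for all }t\le\theta\tau_E .$$

*(ii) For large $E$, every initial distribution on $\{H\le E\}$ with Lebesgue density at most $e^E$ satisfies $\mathbb P(\tau>t_E)\le e^{-E}$ and $\mathbb E\tau\le t_E+1$.*

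Part (ii) allows the initial state to be prescribed to precision $e^{-cE}$ around any point, including the hidden states above.

Throughout the proofs, $\Omega$ is a large momentum scale and $L=\log\Omega$. We write $\tilde O(y)$ for $O(yL^m)$, with $m$ depending only on $N$. An event is *negligible* if its probability is smaller than every power of $\Omega$. We use three elementary facts.

- Since $|\Phi_j|\le1$, inner momenta change by at most $1$ per unit time. A bath momentum differs from an Ornstein–Uhlenbeck process by $O(1)$. Thus, outside a negligible event, $|p_\beta(s)-e^{-\gamma s}p_\beta(0)|\le L$ for $s\le\Omega^5$.
- A continuous martingale starting at $0$ with quadratic variation at most $V$ stays within $L\sqrt V$, outside a negligible event.
- If $|\dot\psi-\nu|\le R$, integration by parts gives

$$\Big|\nu\int_0^t f e^{i\psi}ds\Big|\le(2+Rt)\sup|f|+t\sup|\dot f|. \tag{3}$$

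First we show that a bath pendulum cannot remain aligned so as to feel no force.

**Lemma 1.** *Let $Z=\sum_{j>b}a_je^{iq_j(s)}$, with deterministic $|a_j|\le1$ and $s\ge1$. From any initial state,*
$$\mathbb E\big(\operatorname{Im}e^{-iq_1(s)}Z\big)^2\ge c\,(\mathbb E|Z|^2)^4.$$

*Proof.* Condition on the state at time $s-h$, where $0<h\le1$. The forces are bounded, so $Z=\hat Z+O(h^2)$ and $q_1(s)=\hat q+\xi+O(h^2)$. Here $\hat Z,\hat q$ are fixed by the conditioning, and $\xi$ is an independent centered Gaussian with variance of order $h^3$. For every angle $\alpha$,
$$\mathbb E\sin^2(\alpha-\xi)\ge\tfrac12(1-e^{-2\operatorname{Var}\xi})\ge ch^3.$$
The left side of the lemma is therefore at least $ch^3\mathbb E|Z|^2-Ch^4$. Take $h$ to be a small multiple of $\mathbb E|Z|^2$. ∎

Next we study the motion near a hidden state. For $k\le N$ freely rotating phases $\alpha_j(s)=\alpha_j(0)+\nu_js$, put $A_{ij}(s)=\kappa\cos(\alpha_i-\alpha_j)$. Then

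$$y\cdot Ay=\kappa\Big|\sum_jy_je^{i\alpha_j}\Big|^2\ge0,\qquad \operatorname{tr}A=\kappa k .$$

The following lemma says that $\ddot y=Ay$ is always unstable, and that a solution which stays bounded for long must have been very small. Its constants do not depend on the phases or frequencies.

**Lemma 2.** *(i) For large $s_1$, the equation $\ddot w=Aw$ has a solution on $[0,s_1]$ with*

$$|w|\le1,\qquad |w(s_1)|\le e^{-cs_1},\qquad \dot w(s_1)=0,\qquad \int_1^{s_1}w\cdot Aw\,ds\ge cs_1^{-3}.$$

*(ii) For large $L$ there is $\varepsilon\in[L^{-a_0},L^{-1}]$, with $a_0=a_0(N)$, that has the following property. Suppose $y(0)=\dot y(0)=0$ and, on $[0,\varepsilon^{-5}]$,*
$$|y|+|\dot y|\le1,\qquad |\ddot y-Ay|\le\varepsilon^7|y|+\sigma$$
*for a constant $\sigma$. Then $|y|+|\dot y|\le\varepsilon^{-13}(\sigma+e^{-L^2})$ on $[0,\varepsilon^{-3}]$.*

*Proof.* (i) We use the standard Riccati argument. Run time backward from $s_1$, with primes denoting derivatives, and let $Z$ be the matrix solution starting from $Z=I$, $Z'=0$. Each solution $z=Zz_0$ satisfies $(z\cdot z')'=|z'|^2+z\cdot Az\ge0$. Hence $|z|$ is nondecreasing, $Z$ is invertible, and the symmetric matrix $R=Z'Z^{-1}$ is nonnegative.

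From $R'=A-R^2$ we get $(\operatorname{tr}R)'\ge\kappa k-(\operatorname{tr}R)^2$. So $\det Z\ge\cosh(\sqrt{\kappa k}\,s_1)$ at $s=0$, and some solution grows by a factor $e^{cs_1}$. Normalize it by $|w(0)|=1$. The last property follows from

$$c\le|w(1)|+|\dot w(1)|\le e^{-cs_1}+Cs_1\int_1^{s_1}|Aw|\,ds,\qquad |Aw|^2\le C\,w\cdot Aw .$$

(ii) List the numbers $|\nu_i-\nu_j|$ and the eigenvalues of all principal submatrices of $A(0)$. The length of the list is bounded in terms of $N$. Hence for some $\varepsilon=L^{-14^m}$, with $m$ bounded, none of these numbers lies in $(\varepsilon^{14},\varepsilon)$. Put $t=\varepsilon^{-5}$.

The relation $|\nu_i-\nu_j|\le\varepsilon^{14}$ divides the indices into classes. Let $\bar A$ be $A(0)$ with the entries between different classes deleted. Let $\Pi$ project onto the eigenspaces of $\bar A$ with eigenvalue at least $\varepsilon$.

If $y$ is a unit vector in $\ker\Pi$, the sum of $y_je^{i\alpha_j}$ over each class is $O(\varepsilon^7)$ at time $0$. Its modulus changes by $O(\varepsilon^9)$ up to time $t$. Therefore

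$$A=\Pi A\Pi+O(\varepsilon^7)\quad\text{on }[0,t].$$

Integrating the entries between different classes also gives $A=\bar A+\dot B+O(\varepsilon^9)$, with $B$ symmetric and $\|B\|\le C/\varepsilon$.

Let $z$ take values in the range of $\Pi$ and vanish at $0$ and $t$. With $L^2$ norms, for $0<\theta\le1$,

$$\|\dot z\|^2+\int z\cdot Az\ \ge\ \|\dot z\|^2+\theta\Big(\frac\varepsilon2\|z\|^2-\frac C\varepsilon\|z\|\|\dot z\|\Big).$$

For $\theta=c\varepsilon^3$ the right side is at least $c\varepsilon^4\|z\|^2$.

Now take $z=e^{-\varepsilon^3s}\chi y$, where the smooth cutoff $\chi$ equals $1$ on $[0,t-1]$ and vanishes near $t$. Since $\varepsilon^3t\ge L^2$,

$$(\partial_s+\varepsilon^3)^2z-\Pi A\Pi z=f,\qquad \|f\|\le C\varepsilon^7\|z\|+C\varepsilon^{-3/2}(\sigma+e^{-L^2}).$$

Pairing with $\Pi z$ gives $(c\varepsilon^4-\varepsilon^6)\|\Pi z\|\le\|f\|$. Extending $z$ by zero and taking Fourier transforms gives $\|(1-\Pi)z\|\le\varepsilon^{-6}\|f\|$. Thus $\|z\|\le C\varepsilon^{-15/2}(\sigma+e^{-L^2})$. On $[0,\varepsilon^{-3}]$ we have $|\ddot y|\le C|z|+\sigma$, and two integrations finish the proof. ∎

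We can now prove that noise uncovers any fast cluster. For a set $F$ of inner pendula, let $M_F=\sum_{j\in F}e^{iq_j}$.

**Lemma 3.** *There is $a_1=a_1(N)\ge2$ such that the following holds for fixed $c_0>0$ and large $\Omega$. Suppose $F\ne\emptyset$ and initially*
$$|p_\beta|\le2L,\qquad |p_j|\le2\Omega,\qquad |p_j-p_l|\ge c_0\Omega\qquad(j\in F,\ l\notin F).$$
*Then $\mathbb E\int_0^{L^{a_1}}|M_F|^2ds\ge L^{-a_1}$.*

*Proof.* Apply Lemma 2 with $\alpha_j(s)=q_j(0)+\nu_js$ and $\nu_j=p_j(0)$, for $j\in F$. Take $s_1=\sqrt L$ and $t=\varepsilon^{-5}$. Suppose that

$$\mathbb E\int_0^t|M_F|^2ds\le\delta^4,\qquad \delta=L^{-D}.$$

We derive a contradiction for large $D=D(N)$. The powers of $L$ hidden in $\tilde O$ will not depend on $D$. Write $\varphi_{jl}=q_j-q_l$ and $\omega_{jl}=p_j-p_l$.

*Step 1: a second trajectory.* Define, along the original trajectory,

$$h(s)=L^{-1}\mathbf 1_{s\le s_1}\sum_{j\in F}(\nu_j/\Omega)^2w_j(s)\cos\varphi_{j1}(s).$$

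Then $\int h^2\le1$. Let $x'$ start at the same point and be driven by the same noise, except that $W_1$ is replaced by $W_1+\int h$. Girsanov's theorem and the Schwarz inequality give $\mathbb P(x'\in\mathcal A)\le\{e\,\mathbb P(x\in\mathcal A)\}^{1/2}$ for every set $\mathcal A$ of paths.

So, outside an event of probability $O(\delta)$, both trajectories have $\int_0^t|M_F|^2\le\delta^2$ and $|p_\beta|\le3L$ on $[0,t]$. We work on this good event, removing further negligible events as needed. Stochastic integrals are stopped if the bounds on the bath momenta fail.

*Step 2: the trajectories stay close.* Put $U=|M_F|^2/2$. For $j\in F$,

$$q_j(s)=\alpha_j(s)+Y_j(s)+\kappa\int_0^s(s-u)\,\partial_jU\,du,\qquad Y_j(s)=-\kappa\sum_{l\notin F}\int_0^s(s-u)\sin\varphi_{jl}\,du .$$

The function $\rho(u,\varphi,\omega)=(s-u)\omega^{-1}\cos\varphi+\omega^{-2}\sin\varphi$ satisfies $(\partial_u+\omega\partial_\varphi)\rho=-(s-u)\sin\varphi$. Evaluating it at $(\varphi_{jl},\omega_{jl})$, Itô's formula gives

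$$Y_j(s)=\kappa\sum_{l\notin F}\Big\{\rho|_{u=s}-\rho|_{u=0}-\int_0^s\partial_\omega\rho\;d\omega_{jl}-\gamma T\,\mathbf 1_{l\le b}\int_0^s\partial_\omega^2\rho\;du\Big\}. \tag{4}$$

The term at $u=0$ is $\tilde O(\Omega^{-1})$ and is common to both trajectories. All other terms are $\tilde O(\Omega^{-2})$. Hence $\Delta=Y'-Y=\tilde O(\Omega^{-2})$ on $[0,t]$.

Since $|\nabla U|\le C|M_F|$, both $q_F$ and $q_F'$ stay within $\tilde O(\delta)$ of $\alpha$. So $M^0=\sum_je^{i\alpha_j}$ has $L^2$ norm $\tilde O(\delta)$ on $[0,t]$.

The Turán–Nazarov inequality [10] states that a sum $P$ of $k$ exponentials with real frequencies obeys $\sup_I|P|\le(C|I|/|J|)^{k-1}\sup_J|P|$, for an interval $I$ and measurable $J\subset I$. Apply it on unit intervals, with $J=\{|M^0|^2\le2\int_I|M^0|^2\}$. This gives $\sup_{[0,t]}|M^0|=\tilde O(\delta)$.

The Hessian of $U$ has entries $\cos(q_i-q_j)-\delta_{ij}\operatorname{Re}(e^{-iq_j}M_F)$. Therefore $y=q_F'-q_F-\Delta$ satisfies

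$$\ddot y=\tilde A(y+\Delta),\qquad \tilde A=A+\tilde O(\delta),\qquad y(0)=\dot y(0)=0,$$

and $|y|+|\dot y|=\tilde O(\delta)$. For large $D$, Lemma 2(ii) applies and gives

$$|y|+|\dot y|=\tilde O(\Omega^{-2})\quad\text{on }[0,s_1]. \tag{5}$$

*Step 3: the effect of $h$.* By (3), $\int_0^sh=\tilde O(\Omega^{-1})$. The drift of the full system is globally Lipschitz, so Gronwall's inequality gives

$$|x'-x|\le e^{Cs_1}\tilde O(\Omega^{-1})\le\Omega^{-3/4}\quad\text{on }[0,s_1].$$

Subtract the two copies of (4). The endpoint terms at $u=s$, the drift integrands and the noise integrands have Lipschitz constants $\tilde O(\Omega^{-2})$ in the state. Their differences therefore contribute $\tilde O(\Omega^{-11/4})$. What remains is the extra term $-\sqrt{2\gamma T}\,h\,du$ in $d\omega'_{j1}$. Thus, for $s\le s_1$,

$$\Delta(s)=\int_0^s(s-u)\,n(u)\,du+\tilde O(\Omega^{-11/4}),\qquad n_j=-\kappa\sqrt{2\gamma T}\,\nu_j^{-2}h\cos\varphi_{j1}. \tag{6}$$

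*Step 4: the contradiction.* Since $\ddot w=Aw$,

$$(\dot y\cdot w-y\cdot\dot w)(s_1)=\int_0^{s_1}\ddot w\cdot\Delta\,ds+\int_0^{s_1}w\cdot(\tilde A-A)(y+\Delta)\,ds .$$

By (6), the first integral equals $\int_0^{s_1}(w-w(s_1))\cdot n\,ds+\tilde O(\Omega^{-11/4})$. Use (5) and $e^{-cs_1}\le\delta$, which holds for large $\Omega$. We obtain $\int_0^{s_1}w\cdot n\,ds=\tilde O(\delta\Omega^{-2})$, that is,

$$\sum_{i,j\in F}\frac{\nu_i^2}{\nu_j^2}\int_0^{s_1}w_iw_j\cos\varphi_{i1}\cos\varphi_{j1}\,ds=\tilde O(\delta).$$

Each product of cosines has frequencies $\nu_i\pm\nu_j+\tilde O(1)$, and $|\nu_i^2/\nu_j^2-1|\le C|\nu_i\pm\nu_j|/\Omega$ for both signs. By (3), replacing the ratios by $1$ costs only $\tilde O(\Omega^{-1})$.

The bounded function $\zeta=\sum_jw_j\cos\varphi_{j1}$ therefore has $\int_0^{s_1}\zeta^2=\tilde O(\delta)$ on the good event. It follows that $\mathbb E\int_0^{s_1}\zeta^2=\tilde O(\delta)$.

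On the other hand, Lemma 2(i) gives
$$\mathbb E\int_1^{s_1}\Big|\sum_jw_je^{iq_j}\Big|^2ds\ge cs_1^{-3}-\tilde O(\delta).$$
Lemma 1 and Jensen's inequality then give $\mathbb E\int_0^{s_1}\zeta^2\ge cs_1^{-15}$. For large $D$ this is a contradiction. Take $a_1=\max(5a_0,4D)$. ∎

We now convert the force on a bath pendulum into dissipation. The tool is the forward–backward martingale method of Lyons and Zheng [11]. It spares us from following the exchange of energy among inner pendula.

*Proof of the upper bound in (1).* For smooth $u,v$, apply the exponential supermartingale inequality to $u+v$ forward in time and to $u-v$ backward in time. The Schwarz inequality then gives

$$\mathbb E_\mu\exp\Big\{v(x_t)-v(x_0)+\int_0^tG\,ds\Big\}\le1,\qquad G=-Su-Xv-\mathcal Qu-\mathcal Qv. \tag{7}$$

Order the inner speeds and cut at the first gap by a factor $3$, if there is one. This shows that, for some $c_1>0$, the open cones

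$$\Big\{\min_{j\in F}|p_j|>c_1r,\quad \max_{l>b,\ l\notin F}|p_l|<\tfrac12\min_{j\in F}|p_j|\Big\},\qquad F\ne\emptyset,$$

cover $\{r>0\}$. Take a subordinate smooth partition of unity, homogeneous of degree zero in the inner momenta. Multiply it by $\lambda r^{-2}$, where $\lambda=(\log r)^{-9a_1}$, and call the resulting functions $\chi_F$. Then $\sum_F\chi_F=\lambda r^{-2}$ and $\nabla\chi_F=O(r^{-3})$. Define

$$f_F=\sum_{j\in F}\sin\varphi_{j1},\quad \bar f_F=\sum_{l\notin F}\sin\varphi_{l1},\quad c_F=\sum_{j\in F}\cos\varphi_{j1},\quad d_F=\sum_{j\in F}p_j\cos\varphi_{j1}.$$

In (7) choose

$$v=-\sum_F\chi_Fp_1f_F,\qquad u=-\frac1\gamma\sum_F\chi_F\Big(p_1d_F-\frac{p_1^2c_F}{2}\Big)+\frac{|p_B|^2}{2r^{5/2}},$$

both cut off smoothly to zero for $r\le2$. Using $Xf_F=d_F-p_1c_F$ and $Xp_1=\kappa(f_F+\bar f_F)$, we find for large $r$

$$-Su-Xv=\sum_F\chi_F(\kappa f_F^2+\kappa f_F\bar f_F-Tc_F)+\gamma r^{-5/2}(|p_B|^2-bT)+O(r^{-3}|p_1|).$$

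Also $\mathcal Qu+\mathcal Qv\le C\lambda^2r^{-2}+Cr^{-4}(1+|p_B|^2)$. Hence $G\ge g$ for $r\ge r_0$, where

$$g=\sum_F\chi_F(\kappa f_F^2+\kappa f_F\bar f_F-Tc_F)-C\lambda^2r^{-2}-Cr^{-5/2}+\frac\gamma2r^{-5/2}\min(|p_B|^2,r).$$

Start from any state with $r=\Omega\ge r_0$, and consider a time block of length $\ell(\Omega)=2L^{a_1}$. We claim that

$$\mathbb E\int_0^{\ell(\Omega)}g\,ds\ge c\,\Omega^{-2}L^{-16a_1}. \tag{8}$$

If $|p_B(0)|\ge\sqrt\Omega$, the last term of $g$ contributes at least $c\Omega^{-3/2}$ during the first unit of time. The other terms contribute $\tilde O(\Omega^{-2})$, so (8) holds.

Otherwise, freeze each $\chi_F$ at its initial value, at a cost $\tilde O(\Omega^{-3})$. If this value is nonzero, every term of $f_F\bar f_F$ and $c_F$ oscillates with frequency at least $c\Omega$. By (3), their expected integrals are $\tilde O(\Omega^{-1/2})$.

At time $L^2$, such an $F$ satisfies the hypotheses of Lemma 3, outside a negligible event. Lemmas 3 and 1, with Jensen's inequality, give $\mathbb E\int f_F^2\ge cL^{-7a_1}$. So the left side of (8) is at least

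$$\lambda\Omega^{-2}\big(cL^{-7a_1}-C\lambda L^{a_1}\big)-\tilde O(\Omega^{-5/2}).$$

This proves (8).

The integral in (8) is always $\tilde O(\Omega^{-3/2})$. Expanding the exponential therefore gives

$$\mathbb E\exp\Big\{-\int_0^{\ell(\Omega)}g\,ds\Big\}\le\exp\{-\ell(\Omega)\,\Omega^{-2}L^{-18a_1}\}.$$

Put $R=t^{1/4}$ and $\mathcal A=\{r_0\le r\le R\text{ on }[0,t]\}$. Concatenate blocks, stopping when a block would start with $r\notin[r_0,R]$ or after time $t-\ell(R)$. The Markov property yields

$$\mathbb E_\mu\big[\mathbf 1_{\mathcal A}e^{-\int_0^tg}\big]\le\exp\{C\ell(R)-tR^{-2}(\log R)^{-18a_1}\}.$$

Since $|v|\le C|p_1|$, the expectation $\mathbb E_\mu e^{v(x_0)-v(x_t)}$ is bounded. Combine these two bounds with (7) by Hölder's inequality with three equal exponents. The result is

$$\mathbb P_\mu(\mathcal A)\le\exp\{-c\sqrt t\,(\log t)^{-18a_1}\}.$$

Finally, stationarity at integer times gives $\mathbb P_\mu(\sup_{s\le t}r>R)\le Cte^{-R^2/4T}$. Take $a=18a_1+1$. ∎

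We turn to the behavior far from equilibrium.

*Proof of Theorem 2.* The distributions in (ii) are at most $Ce^{(1+1/T)E}\mu$. Also $\sqrt{t_E}/(\log t_E)^a\ge cE\sqrt{\log E}$. So (ii) follows from the upper bound in (1) and its integral over $t\ge t_E$.

For (i), put $\Omega=\sqrt{2E}$, $p=p_N$, $\varphi_l=q_N-q_l$, $\omega_l=p-p_l$ and $B=2a+3$. Let $\sigma$ be the exit time from

$$\mathcal D=\big\{\Omega L^{-B}\le|p|\le2\Omega,\quad |p_l|\le\Omega^{3/4}\ (b<l<N),\quad |p_\beta|\le2L\big\}.$$

*Step 1: a corrected energy.* Following the counterterm method of [5,7,12], we construct $\mathcal E=p^2/2+O(1)$ on $\mathcal D$ such that

$$\mathcal L\mathcal E=-\frac{\gamma\kappa^2}{p^2}\sum_\beta\cos^2\varphi_\beta+\tilde O(\Omega^{-3}),\qquad \partial_{p_\beta}\mathcal E=-\frac\kappa p\cos\varphi_\beta+\tilde O(\Omega^{-2}). \tag{9}$$

Let $X_0=\sum_jp_j\partial_{q_j}$. With $\mathcal E_1=-\kappa\sum_{l<N}(p/\omega_l)\cos\varphi_l$, we have

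$$\mathcal L\Big(\frac{p^2}2+\mathcal E_1\Big)=-\kappa\sum_{l<N}\frac{p\Phi_l-p_l\Phi_N}{\omega_l^2}\cos\varphi_l+\kappa\gamma\sum_\beta\Big(\frac{pp_\beta}{\omega_\beta^2}-\frac{2Tp}{\omega_\beta^3}\Big)\cos\varphi_\beta .$$

In the first sum, each Fourier mode that involves $q_N$ has frequency at least $|p|/2$ in modulus. It is removed by a counterterm obtained by dividing by that frequency. The modes that do not involve $q_N$ add up to

$$-\frac{\kappa^2}4\sum_{l,m<N}\Big(\frac{p_l}{\omega_l^2}-\frac{p_m}{\omega_m^2}\Big)\sin(q_l-q_m)=X_0\,\frac{\kappa^2}4\sum_{l,m<N}\frac{p^2-p_lp_m}{\omega_l^2\omega_m^2}\cos(q_l-q_m).$$

So the first sum equals $-X_0\mathcal E_2$, with $\mathcal E_2$ smooth and homogeneous of degree $-2$ in the momenta. Hence $(\mathcal L-X_0)\mathcal E_2=\tilde O(\Omega^{-3})$.

The second sum equals $-X_0\mathcal E_3$, where

$$\mathcal E_3=-\kappa\gamma\sum_\beta\Big(\frac{pp_\beta}{\omega_\beta^3}-\frac{2Tp}{\omega_\beta^4}\Big)\sin\varphi_\beta .$$

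This leaves

$$(\mathcal L-X_0)\mathcal E_3=-\frac{\kappa\gamma}{p^2}\sum_\beta(\Phi_\beta-\gamma p_\beta)\sin\varphi_\beta+\tilde O(\Omega^{-3}).$$

The leading term has average $-\gamma\kappa^2b/2p^2$ over $q_N$, the same as the leading term of $\mathcal L\mathcal E$ in (9). Their difference is removed by a last counterterm $\mathcal E_4=\tilde O(\Omega^{-3})$. Then $\mathcal E=p^2/2+\mathcal E_1+\dots+\mathcal E_4$ satisfies (9).

*Step 2: the other pendula stay slow.* By (9), the leading terms of $\mathcal L\mathcal E+\mathcal Q\mathcal E/T$ cancel. Thus $\mathcal Le^{\mathcal E/T}=\tilde O(\Omega^{-3})e^{\mathcal E/T}$ on $\mathcal D$. For $s\le\tau_E=O(\Omega^4)$ it follows that

$$\mathbb E_x\big[\mathbf 1_{\sigma>s}\,e^{p(s)^2/2T}\big]\le e^{\tilde O(\Omega)}e^{p(0)^2/2T}.$$

The event defining $\mu_E$ has $\mu$-measure at least $cE^{-1/2}e^{-E/T}$. Its indicator is at most $e^{(p^2/2-E)/T}$. Reverse time and momenta, which preserves $\mathcal D$, and use the last inequality. For every measurable $Z\ge0$ we get

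$$\mathbb E_{\mu_E}\big[\mathbf 1_{\sigma>s}Z(x_s)\big]\le e^{\tilde O(\Omega)}\int_{\mathcal D}Z\,e^{p^2/2T}d\mu . \tag{10}$$

An exit through $|p_l|=\Omega^{3/4}$ requires $|p_l|\ge\Omega^{3/4}-1$ at the preceding integer time. By (10), each such event has probability at most $\exp\{\tilde O(\Omega)-c\Omega^{3/2}\}$. These exits are therefore negligible up to time $\tau_E$. So are exits through a bath momentum, and initial states outside $\mathcal D$.

*Step 3: the decay.* By (9),
$$\mathcal L\mathcal E^2=-\gamma\kappa^2\sum_\beta\cos^2\varphi_\beta+\tilde O(\Omega^{-1}).$$
Moreover $\cos2\varphi_\beta=X(\sin2\varphi_\beta/2p)+\tilde O(\Omega^{-1})$. The martingale part of $\mathcal E^2$ has quadratic variation $\tilde O(\Omega^6)$ up to time $\tau_E$. So, outside a negligible event,

$$\mathcal E(t)^2=E^2-\tfrac12\gamma\kappa^2bt+\tilde O(\Omega^3)=E^2(1-t/\tau_E)+\tilde O(\Omega^3),\qquad t\le\min(\sigma,\tau_E).$$

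This rules out an exit through $|p|$ before $s_*=(1-L^{-B})\tau_E$. It proves the stated decay law, and shows that $\tau>s_*$ and $p(s_*)^2/2\le2EL^{-B/2}$.

Now apply (10) at time $s_*$ with
$$Z(x)=\mathbf 1_{\{p^2/2\le2EL^{-B/2}\}}\,\mathbb P_x(\tau>\tau_E/L).$$
By the upper bound in (1), the right side of (10) is at most

$$\exp\{\tilde O(\Omega)+CEL^{-B/2}-cEL^{-a-1/2}\},$$

which is negligible. Hence $\tau=\tau_E(1+O(1/L))$ outside a negligible event.

Finally, $\mu_E\le C\sqrt E\,e^{E/T}\mu$, so the same upper bound gives $\mathbb E_{\mu_E}(\tau-t_E)_+=o(1)$. Convergence in mean follows. ∎

Choosing $E$ with $\tau_E=2t$ in Theorem 2(i) proves the lower bound in (1). To obtain (2) we use a pair that rotates quickly while its relative motion stays near the separatrix. Such a pair is in antiphase most of the time, and so is nearly hidden. We estimate the cost of holding it there by the entropy method of Donsker and Varadhan [13].

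*Proof of (2).* Put $\Omega^4=t/\log t$ and

$$\psi=\frac{q_2+q_3}2-q_1,\quad \varphi=\frac{q_2-q_3}2,\quad J=p_2+p_3,\quad \eta=p_2-p_3,\quad \omega=\frac J2-p_1 .$$

Then

$$H=\frac{p_1^2}2+\frac{J^2}4+e_0-2\kappa\cos\varphi\cos\psi+4\kappa,\qquad e_0=\frac{\eta^2}4-2\kappa\cos^2\varphi .$$

The Hamiltonian flow conserves $p_1+J$. Its equations for $(\psi,\omega,\varphi,\eta)$ are closed, and $\psi$ is their only fast angle when $\omega$ is large and $\eta$ is bounded. Finitely many steps of one-frequency canonical averaging [14] give $\tilde J=J+j$ with $X\tilde J=O(\omega^{-20})$. Here $j$ is a polynomial in $1/\omega$, with coefficients depending smoothly on $(q,\eta)$, and

$$j=-2\kappa\omega^{-1}\cos\varphi\cos\psi+O(\omega^{-2}).$$

Define $m=p_1-j$ and

$$e=H-4\kappa-\frac{m^2}2-\frac{\tilde J^2}4=e_0-2\kappa\cos\varphi\cos\psi-\omega j-\frac34j^2 .$$

Then $e=e_0+O(\omega^{-1})$, and the $p_1$-derivatives of $j$ and $e$ are $O(\omega^{-2})$. Within $\{|\eta|<3,\ \omega>\Omega/2\}$, consider the box where $|m|$, $|\tilde J-2\Omega|$ and $\sqrt\Omega\,|e|$ are all less than $L$. On this box take the probability density

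$$\varrho\propto\exp\{-m^2/2T-(\tilde J-2\Omega)^2-\Omega e^2\}.$$

It satisfies $X\log\varrho=O(\Omega^{-10})$. It is comparable to the same expression with $p_1,J,e_0$ in place of $m,\tilde J,e$.

The strip $|e_0|\le\delta$ in the $(\varphi,\eta)$ plane has area of order $\delta\log(1/\delta)$, because the pendulum period diverges logarithmically at the separatrix. The integral of $\cos^2\varphi$ over the strip is only $O(\delta)$. Hence $\int\cos^2\varphi\,d\varrho\le C/L$.

Let $\mathbb Q$ be the law of the process that starts from $\varrho$ and receives, until it leaves the box, the extra force

$$h=\gamma T\,\partial_{p_1}\log(\varrho/\mu)=\gamma j+\tilde O(\Omega^{-3/2})$$

on the first pendulum. Its Fokker–Planck operator maps $\varrho$ to $-X\varrho$. By the maximum principle, the process killed on leaving the box has density at most $2\varrho$ up to time $t$.

Apply Dynkin's formula to a cutoff that is supported in the box and equals $1$ on the box of half the size. Its derivatives are polynomially bounded, and are supported on a set of $\varrho$-measure $O(e^{-cL^2})$. So the process stays in the box with probability at least $1/2$, and $\mathbb Q(\tau>t)\ge1/2$.

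By Girsanov's theorem, the relative entropy of $\mathbb Q$ with respect to $\mathbb P_\mu$ on $[0,t]$ is at most

$$\int\log(\varrho/\mu)\,d\varrho+Ct\int h^2d\varrho\le C\Omega^2+\frac{Ct}{\Omega^2L}\le C\Omega^2 .$$

The entropy inequality gives $\mathbb P_\mu(\tau>t)\ge e^{-C\Omega^2}$, which is (2). ∎

What do these results say about the storage mechanism? In full contact, $d\,\mathbb EH/dt\le-2\gamma\,\mathbb EH+C$, so energy is lost in a time of order at most $\log E$. Removing even one pendulum from the bath raises this to $2NE^2/\Gamma$, or $32\pi^4NE^2/\Gamma$ in the units of [2].

The lifetime depends on the contact only through $\Gamma$, in agreement with a numerical observation in [3]. At high energy it does not depend on the temperature, so storage itself does not require a nearby phase transition. The Boltzmann–Jeans growth seen in [3] must give way to the power law, which answers the question of [4] for this model.

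Our results are asymptotic in $E$ at fixed $N$. They do not locate the crossover to the power law, and they do not describe the absorption stage studied in [2]. We have not found the best value of $a$, and Theorem 2(ii) leaves out initial distributions sharper than its density bound.

For protein motors, the model gives a definite prediction. If the solvent acts as a Langevin bath coupled in this way, the storage time grows as the square of a large stored energy. Arranging the phases of several excited parts gains at most logarithmic factors, because thermal noise destroys the arrangement.
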